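\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathrm C}
\newcommand{\CH}{\hat{\mathrm C}}
\newcommand{\cG}{\mathcal G}
\newcommand{\bG}{\mathbf G}
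\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\loc}{_{(\ell)}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Rational characters and permutation characters]{Rational characters and permutation characters of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $\Q$-valued character of a finite simple group becomes a virtual permutation character after multiplication by a power of~$2$. For $\SL_n(\F_q)$ and all its central quotients we find the least power that suffices, both for $\Q$-valued characters and for rational representations. In particular, a lower bound of Bartel and Dokchitser for $\PSL_n(\F_p)$ is sharp. For $\GL_n(\F_q)$ no multiple is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Its virtual permutation characters, its virtual rational representations and its $\Q$-valued virtual characters form lattices of equal rank, $\Perm(G)\subseteq R_\Q(G)\subseteq\Char_\Q(G)$. This paper is about the finite groups
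$$
\CC(G)=\frac{R_\Q(G)}{\Perm(G)}\quad\subseteq\quad \CH(G)=\frac{\Char_\Q(G)}{\Perm(G)}
$$
when $G$ is simple or close to simple.

Ritter and Segal \cite{Ri,Se} proved that $\CC(G)$ vanishes for groups of prime power order. Solomon \cite{So} announced the same for $\PSL_2(\F_q)$, and Kletzing \cite{Kl} treated Weyl groups. Quasi-elementary groups were analysed by Hambleton and Taylor \cite{HT} and by Bartel and Dokchitser \cite{BD}, who found the order in $\CC(G)$ of each irreducible rational representation of such a group. Bartel and Dokchitser also gave the first simple groups with $\CC(G)\ne1$. Writing $a_2$ for the $2$-part of an integer $a$, they showed that for $n\ge4$ the exponent of $\CH(\PSL_n(\F_p))$ is divisible by $\gcd(n,p-1)_2$, and deduced that the exponent of $\CC(\PSL_n(\F_p))$ is unbounded \cite[\S6]{BD}. We know of no later improvement of this bound.

Our first result replaces the bound by an exact value, over every finite field.

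\begin{theorem}[=Theorem \ref{slmain}]\label{introsl}
Let $q$ be a power of a prime $p$, let $n\ge3$, and let $G=\SL_n(\F_q)/Z$ with $Z$ central. Then $\CC(G)$ and $\CH(G)$ both have exponent
\begin{equation}\label{eqe}
e=\begin{cases}(p-1)_2&\text{if $n/|Z|$ is even},\\[2pt]
\max\Bigl(1,\dfrac{n_2\,(p-1)_2}{(q-1)_2}\Bigr)&\text{if $n/|Z|$ is odd}.\end{cases}
\end{equation}
\end{theorem}

So the exponent is $\gcd(n,p-1)_2$ for $\PSL_n(\F_p)$, whereas for $\SL_n(\F_q)$ with $n$ even it is $(p-1)_2$, which is unbounded already for $n=4$. Both groups are trivial if $n$ is odd or $q$ is even. The case $n=2$ behaves differently and is worked out in Example \ref{sl2}. We also show that $\CH(\GL_n(\F_q))=1$ for all $n$ and $q$ (Theorem \ref{glmain}); for $n=2$ this is \cite[Theorem 5.1]{BD}.

No odd prime appears in \eqref{eqe}. Our second result is that none appears for any simple group, and that this is the only constraint on the subgroups of $\CC(G)$.

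\begin{theorem}[=Theorem \ref{simplemain} and Corollary \ref{embed}]\label{introsimple}
If $G$ is a finite simple group, then $\CH(G)$ is a $2$-group. A finite abelian group embeds in $\CC(G)$ for some finite simple group $G$ if and only if it is a $2$-group.
\end{theorem}

The proof uses the classification of finite simple groups and, for the sporadic groups, their character tables. We do not determine the exponent for simple groups other than $\PSL_n(\F_q)$.

Both theorems start from a decomposition of $\CH(G)$, for an arbitrary finite group, into summands indexed by cyclic subgroups (Theorem \ref{decomp}). It is an explicit form of the localisation method of Dress and Kletzing \cite{Dr,Kl}, and gives a formula for the order of any character in $\CH(G)$. Each summand measures a failure of characters to extend from a centraliser to a normaliser. In \S\ref{sSimple} we show that at odd primes the obstruction vanishes; for groups of Lie type the main reason is that it equals its own inverse. In \S\ref{sGL} we bound it for linear groups using degenerate Gelfand--Graev characters, as has been done for Schur indices \cite{Ze,Tu}. The matching lower bound in \S\ref{sPSL} refines the construction of \cite[\S6]{BD}.

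\subsection*{Notation}
Throughout, $\ell$ is a prime. We write

\smallskip
\begin{tabular}{lll}
$M\loc$&=&$M\otimes\Z\loc$, the localisation of an abelian group $M$ at $\ell$,\\
$\Irr(G)$&=&the set of complex irreducible characters of $G$,\\
$\tr\chi$&=&the sum of the distinct Galois conjugates of $\chi$,\\
$Z_G(x)$&=&the centraliser of $x$ in $G$,\\
$g_\pi$&=&the $\pi$-part of $g\in G$, for a set of primes $\pi$,\\
$\Q(g)$&=&the field generated by all $\chi(g)$ with $\chi\in\Irr(G)$,\\
$\zeta_m$&=&a primitive complex $m$-th root of unity.
\end{tabular}

\section{Basic facts}

We use the following without further comment. For an $\ell$-group $P$ one has $\Perm(P)=R_\Q(P)$ \cite{Ri,Se}, and if $\ell$ is odd then also $R_\Q(P)=\Char_\Q(P)$ \cite[Corollary 10.14]{Is}. Inflation from a quotient group is injective on $\CC$ and on $\CH$ \cite[Lemma 2.1]{BD}.

\begin{lemma}\label{slice}
Let $x\in G$ be a $\pi'$-element and $\theta\in\Char_\Q(G)$. The function $g\mapsto\theta(xg_\pi)$ lies in $\Char_\Q(Z_G(x))$ and is invariant under $N_G(\gen x)$.
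\end{lemma}

\begin{proof}
The function $g\mapsto\theta(xg)$ is a combination of irreducible characters of $Z_G(x)$ with algebraic integer coefficients, and this persists after composing with the power map $g\mapsto g_\pi$. The rational number $\theta(y)$ depends only on the conjugacy class of $\gen y$. This gives the invariance, and shows that $\theta(xg_\pi)$ depends only on $\gen g$. So the coefficients are rational.
\end{proof}

For $L\lhd N$ and $\xi\in\Irr(L)$, let $\xi^\#$ be the sum of the orbit of $\xi$ under $N$ and the Galois group together, and put
$$
m_N(\xi)=\gcd\{\gen{\Res_L\rho,\xi}:\rho\in R_\Q(N)\}.
$$
This divides $[N:L]\xi(1)$. By Clifford's theorem, summing over the orbits,
\begin{equation}\label{bases}
\Char_\Q(L)^N=\bigoplus\Z\,\xi^\#,\qquad \Res_LR_\Q(N)=\bigoplus\Z\,m_N(\xi)\xi^\#.
\end{equation}

\subsection*{Semilinear extensions}
We study $m_N(\xi)$ through Clifford theory with Galois action; see \cite{Tu2,La} for the general theory. Fix a cyclotomic field $E$ containing enough roots of unity for all characters under discussion. Let $\cG=\Gal(E/\Q)$, with Sylow $\ell$-subgroup $\cG_\ell$, and let $\sigma_j\in\cG$ raise roots of unity to the $j$-th power.

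Let $X$ be a finite group acting on $E$, and $L$ a normal subgroup acting trivially. Typically $L\lhd N$ and $L\le X\le N\times\cG$. Then $X$ acts on $\Irr(L)$ by $({}^y\xi)(g)=y(\xi(y^{-1}gy))$. Suppose $X$ fixes $\xi$, and let $V$ be an $EL$-module affording $\xi$. For each $y\in X$ there is a $y$-semilinear bijection $T_y$ of $V$, unique up to a scalar, with $T_ygT_y^{-1}=ygy^{-1}$ on $V$ for all $g\in L$. Choose these so that $T_{gy}=gT_y$ for $g\in L$. The scalars $T_yT_{y'}T_{yy'}^{-1}$ define a class
$$
c_\xi\in H^2(X/L,E^\times),
$$
which is trivial exactly when $V$ extends to a semilinear representation of $X$.

\begin{lemma}\label{descent}
Let $L\lhd N$, and let $X$ be the stabiliser of $\xi\in\Irr(L)$ in $N\times\cG$. If $L\le X_0\le X$ and $c_\xi$ is trivial on $X_0/L$, then $m_N(\xi)$ divides $[X:X_0]$. In particular, if $c_\xi$ is trivial on the stabiliser in $N\times\cG_\ell$, then $\ell\nmid m_N(\xi)$.
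\end{lemma}

\begin{proof}
Extend $V$ to $X_0$ and induce to a semilinear representation of $N\times\cG$. By Galois descent, this is obtained from a $\Q N$-module by extending scalars. It contains $\xi$ exactly $[X:X_0]$ times.
\end{proof}

The next lemma adapts the Brauer--Witt reduction and the theorem of Benard and Schacher \cite{BS} on Schur indices; compare \cite{La}.

\begin{lemma}\label{compare}
Suppose $X/L$ is an $\ell$-group and $X$ fixes $\chi\in\Irr(L)$.
\begin{enumerate}
\item Let $Y\le X$ with $YL=X$. If $Y$ fixes $\xi\in\Irr(Y\cap L)$ and $\ell\nmid\gen{\Res\chi,\xi}$, then $c_\xi=c_\chi$.
\item We have $c_{\sigma_j\chi}=c_\chi^{\,j}$ for all $\sigma_j\in\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\Hom_{Y\cap L}(V_\xi,V_\chi)$ carries a projective semilinear action of $X/L$ with class $c_\chi/c_\xi$. Its top exterior power shows that this class is killed by the dimension, which is prime to $\ell$. It is also killed by $|X/L|$.

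(2) We may replace $(X,L,\chi)$ by any $(Y,Y\cap L,\xi)$ as in (1). By Solomon's induction theorem, $1_X=\sum a_i\Ind_{Y_i}^X1$ with $a_i\in\Z\loc$ and $\ell$-quasi-elementary subgroups $Y_i$. Restricting to $L$ and pairing with $\chi\bar\chi$ gives
$$
1=\sum a_i\,[X:Y_iL]\,\gen{\chi,\chi}_{Y_i\cap L}.
$$
So some $Y=Y_i$ has $YL=X$ and $\ell\nmid\gen{\chi,\chi}_{Y\cap L}$. The $Y$-orbits on $\Irr(Y\cap L)$ have $\ell$-power length, so there is a $\xi$ as in (1). We may therefore assume that $X$ is supersoluble, and we may divide out $\ker\chi$.

If $\chi(1)>1$, choose $B\lhd X$ with $Z(L)<B\le L$ and $[B:Z(L)]$ prime. Then $B$ is abelian and not central in $L$. The stabiliser $Y$ of a constituent of $\Res_B\chi$ is a proper subgroup with $YL=X$, and (1) applies to the Clifford correspondent of $\chi$. By induction we reach the case $\chi(1)=1$. There $V=E$, and for $y$ in a transversal of $L$ we can take $T_y$ to be the given action on $E$. If $yy'=gy''$ with $g\in L$, the cocycle has value $\chi(g)^{-1}$, and (2) follows.
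\end{proof}

\section{$\CH(G)$ as a direct sum}\label{sSum}

For an $\ell'$-element $x\in G$, write

\smallskip
\begin{tabular}{lll}
$N_x$&=&$N_G(\gen x)$,\\
$P_x$&=&a Sylow $\ell$-subgroup of $N_x$,\\
$K_x$&=&$P_x\cap Z_G(x)$, a Sylow $\ell$-subgroup of $Z_G(x)$,\\
$S_x$&=&$\{f\in\Char_\Q(K_x)\loc: f(k)=f(k')$ if $k,k'$ are $N_x$-conjugate$\}$,\\
$\CH_x(G)$&=&$S_x\big/\bigl(S_x\cap\Res_{K_x}R_\Q(P_x)\loc\bigr)$.
\end{tabular}
\smallskip

\noindent
For $\theta\in\Char_\Q(G)\loc$, the function $\theta_x(k)=\theta(xk)$ lies in $S_x$ by Lemma \ref{slice}. Conversely, $f\in S_x$ determines a class function $f^G$ on $G$. It takes the value $f(k)$ on the conjugates of $x'k$, for all generators $x'$ of $\gen x$ and all $k\in K_x$, and vanishes elsewhere.

\begin{proposition}\label{glue}
Let $f\in S_x$.
\begin{enumerate}
\item We have $f^G\in\Char_\Q(G)\loc$.
\item If $f\in\Res_{K_x}R_\Q(P_x)\loc$, then $f^G\in\Perm(G)\loc$.
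\item If $f=\rho_x$ for some $\rho\in R_\Q(\gen x\rtimes P_x)$, then $f^G\in R_\Q(G)\loc$.
\end{enumerate}
\end{proposition}

\begin{proof}
Drop the subscripts, and put $C=\gen x$ and $Q=C\rtimes P$. For a prime $r$ dividing $|C|$, the group $Q$ acts on the $r$ cosets of $C^rP$ by affine maps. The permutation character $\pi_r$ takes values in $\{0,1,r\}$, and is $0$ exactly on the non-trivial translations. An element of $P$ that acts trivially on every $C/C^r$ lies in $K$. Hence
$$
\epsilon=\prod_r\frac{(\pi_r-1)(\pi_r-r)}r\in\Perm(Q)\loc
$$
is the characteristic function of the set of elements $x'k$ above.

Put $\eta=\Ind_Q^G\epsilon$. Then $\eta(x'k)$ is the number of fixed points of $k$ on $N/Q$, which is prime to $\ell$. So there is a polynomial $h$ over $\Z\loc$ with $\eta\,h(\eta)=1$ on the support of $\eta$. For any $\rho\in\Char_\Q(Q)\loc$ with $\rho_x=f$ we have $\epsilon\rho=\epsilon\Res_Qf^G$, and therefore
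$$
f^G=h(\eta)\Ind_Q^G(\epsilon\rho).
$$
This proves (3). It also proves (2), on taking $\rho$ to be inflated from $P$.

For (1), it remains to find one such $\rho$. Let $\psi$ be a linear character of $C$ of order $\prod r$, so that $(\tr\psi)(x)=\pm1$. The group $P/K$ permutes the Galois conjugates of $\psi$ freely. Let $\psi_0$ be the sum of a set of orbit representatives. Then $\Ind_{C\times K}^Q(\psi_0\times f)$ equals $\tr\psi\times f$ on $C\times K$ and is zero elsewhere, so up to sign it is the required $\rho$.
\end{proof}

\begin{theorem}\label{decomp}
Let $\gen x$ run over the cyclic $\ell'$-subgroups of $G$ up to conjugacy. The maps $\theta\mapsto\theta_x$ induce an isomorphism
$$
\CH(G)\loc\cong\bigoplus_x\CH_x(G).
$$
For $\theta\in\Char_\Q(G)$, the $\ell$-part of its order in $\CH(G)$ is the largest denominator among the numbers $\gen{\theta_x,\xi}/m_{P_x}(\xi)$, over all $x$ and all $\xi\in\Irr(K_x)$.
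\end{theorem}

\begin{proof}
By Proposition \ref{glue}(1), the map $\Char_\Q(G)\loc\to\bigoplus S_x$ is bijective, with inverse $(f_x)\mapsto\sum f_x^G$. If $\theta$ is the character of a $G$-set $\Omega$, then $\theta_x$ is the restriction of the character of the $P_x$-set $\Omega^x$. Together with Proposition \ref{glue}(2), this identifies the image of $\Perm(G)\loc$. The last assertion follows from \eqref{bases}.
\end{proof}

\begin{theorem}\label{rootsofunity}
Suppose an odd prime $\ell$ divides $|\CH(G)|$. Then there are a prime $r\equiv1\pmod\ell$ and an element $g\in G$ of order divisible by $\ell r$ with $\zeta_\ell\in\Q(g)$.
\end{theorem}

\begin{proof}
Choose $x$ with $\CH_x(G)\ne1$, and write $N,P,K$ for $N_x,P_x,K_x$. As $\ell$ is odd, $P\ne K$, so the order of $x$ has a prime factor $r\equiv1\pmod\ell$. Assume that $\zeta_\ell\notin\Q(xk)$ for all $1\ne k\in K$. We will deduce that $\CH_x(G)=1$.

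Let $L/Z_G(x)$ be the $\ell'$-part of the abelian group $N/Z_G(x)$, so that $N=LP$ and $L\cap P=K$. Let $\Delta\cong\F_\ell^\times$ be the $\ell'$-part of the inertia group of $\ell$ in $\cG$. By assumption, each $k\in K$ is conjugated to some $k^j$ with $j\not\equiv1\pmod\ell$ by an element of $N$. After raising this element to a high power of $\ell$, it lies in $L$, and we can take $1\ne\sigma_j\in\Delta$. So if $\omega$ is a faithful linear character of $\Delta$, then
\begin{equation}\label{weights}
\sum_{\sigma\in\Delta}\omega(\sigma)\Res_K(\sigma\chi)=0\qquad\text{for all }\chi\in\Irr(L).
\end{equation}

Let $\xi\in\Irr(K)$ with $\ell\mid m_P(\xi)$, and let $Y$ be its stabiliser in $P\times\cG_\ell$. Then $c_\xi\ne1$ on $Y/K$ by Lemma \ref{descent}. Suppose $Y$ fixes $\chi\in\Irr(L)$. If $\sigma_j\in\Delta$ and $\ell\nmid\gen{\Res_K\sigma_j\chi,\xi}$, then $c_\xi=c_\chi^{\,j}$ by Lemma \ref{compare}. As these classes have $\ell$-power order, this can happen for at most one $\sigma_j$. By \eqref{weights} it then happens for none, so $\ell\mid\gen{\Res_K\chi,\xi}$. The other $Y$-orbits on $\Irr(L)$ have length divisible by $\ell$. Hence $\ell\mid\gen{\Res_K\theta,\xi}$ for all $\theta\in\Char_\Q(L)^N$.

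Put $M=\Char_\Q(K)^P\loc$ and $M_0=\Res_KR_\Q(P)\loc$. By \eqref{bases}, we have shown that $\Char_\Q(L)^N\loc$ restricts into $\ell M+M_0$. Let $\eta=\Ind_P^N1$, choose a polynomial $h$ over $\Z\loc$ with $\eta\,h(\eta)=1$ on $P$, and define
$$
\beta\colon M\to M,\qquad \beta(f)=\Res_K\bigl(h(\eta)\Ind_K^Lf\bigr).
$$
Then $\beta(M)\subseteq\ell M+M_0$. Also $\beta(M_0)\subseteq M_0$, since $\Ind_K^L\Res_K=\Res_L\Ind_P^N$, and $\beta$ is the identity on $S_x$. So $S_x\subseteq\ell^aM+M_0$ for all $a$, whence $S_x\subseteq M_0$.
\end{proof}

\section{Simple groups}\label{sSimple}

\begin{theorem}\label{simplemain}
The group $\CH(G)$ is a $2$-group in each of the following cases:
\begin{enumerate}
\item $G=\bG^F$, where $\bG$ is a simply connected simple algebraic group over $\bar\F_p$ and $F$ is a Steinberg endomorphism;
\item $G$ is a finite simple group.
\end{enumerate}
\end{theorem}

In this section $\ell$ is odd; it may equal $p$. We begin with $G$ as in (1). Let $s\in G$ be semisimple, of order $d$ prime to $\ell$. Its centraliser $\bH$ in $\bG$ is connected and reductive. Put $H=\bH^F$, and let $N/H$ be the Sylow $\ell$-subgroup of $N_G(\gen s)/H\le\Aut\gen s$. Choose an $F$-stable maximal torus $\bT$ of $\bH$, and let $\Psi\subseteq\Phi$ be the root systems of $\bH$ and $\bG$. By \emph{exceptional} we mean of type $G_2$, $F_4$ or $E_n$.

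\begin{lemma}\label{roots}
The order of $Z(\bH)/Z(\bG)Z(\bH)^\circ$ divides $d$. If $N\ne H$, then moreover:
\begin{enumerate}
\item if $G$ is a Suzuki or Ree group, then $\bH=\bT$;
\item if $\Psi$ has an exceptional component, then $\Psi=E_6$, $\Phi=E_8$, $\ell=3$, and $N/H$ is generated by a rotation of $\Psi^\perp=A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sum n_i\alpha_i=0$ be the relation between the roots of the extended Dynkin diagram, with $n_0=1$. We use Kac coordinates: for a suitable base of $\Phi$ there are integers $s_i\ge0$ with $\sum n_is_i=d$ such that $\Pi=\{\alpha_i:s_i=0\}$ is a base of $\Psi$. The torsion of $\Z\Phi/\Z\Psi$ has order $\gcd\{n_i:s_i\ne0\}$, which divides $d$. As $Z(\bH)/Z(\bG)=\Hom(\Z\Phi/\Z\Psi,\bar\F_p^\times)$, the first claim follows.

The group $N/H$ embeds in $N_\bG(\bH)/\bH$, which is the stabiliser of $\Pi$ in the Weyl group of $\Phi$. So if $N\ne H$, some $w\ne1$ of odd order stabilises $\Pi$.

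In (1), $F$ preserves $\Psi$ and $\Psi^\perp$ and exchanges root lengths. So $\Pi$ has equally many long and short roots, at most two of each. Thus $w$ fixes them all and lies in the Weyl group of $\Psi^\perp$. If $\Psi\ne\emptyset$, then $\Psi^\perp$ is empty or is a rank $2$ subsystem of $F_4$ with two root lengths, and its Weyl group is a $2$-group. Hence $\Psi=\emptyset$.

In (2), we have $\Psi\ne\Phi$, so the component is $E_6$ or $E_7$, and $w$ fixes it pointwise. The roots orthogonal to it form a system $\emptyset$, $A_1$ or $A_2$, the last only for $E_6\subset E_8$. So $w$ is a rotation of this $A_2$. It stabilises no non-empty independent set of roots of $A_2$, so $\Psi=E_6$.
\end{proof}

The automorphisms of $\bG$ that invert every element of $\bT$ form a single coset of the conjugations by $\bT$. By the Lang--Steinberg theorem one of them, say $\iota$, commutes with $F$. It inverts $s$, so it preserves $\bH$, $H$ and $N$. That such automorphisms tend to send characters to their duals is a known phenomenon, see \cite{AM}. We need the following version.

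\begin{lemma}\label{dual}
Suppose $N\ne H$, and let $\chi\in\Irr(H)$. One of the following holds:
\begin{enumerate}
\item $\chi\circ\iota$ is conjugate to $\bar\chi$ by some $h\in\bH$ with $h^{-1}F(h)\in Z(\bH)$;
\item $\Psi=E_6$, $\Phi=E_8$, and $\chi$ is irreducible on $[\bH,\bH]^F$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\bH=\bT$, then $\chi\circ\iota=\bar\chi$. So we may assume that $F$ is a Frobenius map. Embed $\bH$ in the central product $\tilde\bH=(\bH\times\bT)/Z(\bH)$, which has connected centre, and let $F$ and $\iota$ act on both factors. Choose $\tilde\chi\in\Irr(\tilde\bH^F)$ above $\chi$.

Let $\bT'$ be an $F$-stable maximal torus of $\tilde\bH$. By Lang--Steinberg again, some composite of $\iota$ with an inner automorphism inverts $\bT'$ and commutes with $F$. As the centre is connected, the inner automorphism comes from $\tilde\bH^F$. So the Deligne--Lusztig characters satisfy
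$$
R_{\bT'}(\vartheta)\circ\iota=R_{\bT'}(\vartheta^{-1})=\overline{R_{\bT'}(\vartheta)}.
$$
Thus $\tilde\chi\circ\iota$ and $\bar{\tilde\chi}$ have the same multiplicity in every Deligne--Lusztig character. In particular, they lie in the Lusztig series of the same semisimple element $t$ of the dual group.

Lusztig's Jordan decomposition \cite[Theorem 4.23]{Lu} matches this series with the unipotent characters of the connected centraliser of $t$, preserving these multiplicities up to sign. If that centraliser has no exceptional factor, its unipotent characters are determined by their multiplicities. For this see \cite[Proposition 6.3]{DM} and \cite[\S4.4]{GM}; those of ${}^3D_4$ even have distinct degrees. In this case $\tilde\chi\circ\iota=\bar{\tilde\chi}$, and Clifford's theorem gives (1). Otherwise Lemma \ref{roots}(2) applies and $t$ is central. Then $\tilde\chi$ is a linear character times a unipotent one, which gives (2).
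\end{proof}

We prove the next proposition and Theorem \ref{simplemain}(1) first for $\Phi\ne E_8$, and then for $\Phi=E_8$. In the latter case we may therefore use the theorem for $E_6$.

\begin{proposition}\label{ssext}
If $N\ne H$, then $\ell\nmid m_N(\chi)$ for every $\chi\in\Irr(H)$.
\end{proposition}

\begin{proof}
Let $X$ be the stabiliser of $\chi$ in $N\times\cG_\ell$. By Lemma \ref{descent} it suffices to show that $c_\chi=1$ on $X/H$. We follow the two cases of Lemma \ref{dual}.

\textbf{Case 1.} By Lemma \ref{roots}, there is a power of $d$ such that the finite group $A$ of elements of $Z(\bH)$ killed by it satisfies $Z(\bH)=Z(\bH)^\circ Z(\bG)A$. Put
$$
H^+=\{y\in\bH:y^{-1}F(y)\in A\}.
$$
This group is normalised by $N$, meets $N$ in $H$, and $H^+/H\cong A$ is an $\ell'$-group. By Lang--Steinberg, $h$ is a product of an element of $Z(\bH)^\circ$, an element $h_1\in\bH$ with $h_1^{-1}F(h_1)\in Z(\bG)$, and an element of $H^+$. Composing $\iota$ with conjugation by $h_1$, we get an automorphism $\iota'$ of $G$ that preserves $\gen s$, such that $\chi'=\chi\circ\iota'$ is $H^+$-conjugate to $\bar\chi$. Since $\Aut\gen s$ is abelian, $\iota'$ acts trivially on $N/H$. So $X$ fixes $\chi'$, and $c_{\chi'}=c_\chi$.

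The character $\Ind_H^{H^+}\chi'=\Ind_H^{H^+}\bar\chi$ is fixed by $X$, and its norm divides $|A|$. Hence it has an $X$-fixed irreducible constituent $\chi^+$ of multiplicity prime to $\ell$. Lemma \ref{compare}, with part (1) applied to $X\le XH^+$, gives
$$
c_\chi=c_{\chi'}=c_{\chi^+}=c_{\bar\chi}=c_\chi^{-1}.
$$
As $c_\chi$ has odd order, it is trivial.

\textbf{Case 2.} Here $\ell=3$. The group $H_0=[\bH,\bH]^F$ is of simply connected type $E_6$, possibly twisted, and is centralised by the subgroup $\SL_3$ of $\bG$ with root system $\Psi^\perp$. For $y\in N\setminus H$, the coset $y\bH$ meets this $\SL_3$ in the monomial matrices above a $3$-cycle. These have order $3$ and form an $F$-stable coset of a torus. So one of them, $w$, is fixed by $F$, and $N=H\rtimes\gen w$.

Let $\chi_0=\Res_{H_0}\chi$ and $Y=X\cap(H_0\times\gen w\times\cG_3)$. By Lemma \ref{compare}(1), $c_\chi=c_{\chi_0}$. The fixed field $E'$ of $Y$ contains $\Q(\chi_0)$, and $[E:E']$ is a power of $3$. The Schur index of $\chi_0$ divides $|\CH(H_0)|$, which is a power of $2$. So $\chi_0$ is realisable over $E'$. Letting $w$ act trivially extends this realisation semilinearly to $Y$, so $c_{\chi_0}=1$.
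\end{proof}

\begin{lemma}\label{unip}
Let $x=su$ be the Jordan decomposition of an $\ell'$-element of $G$. Then $P_0=P_x\cap Z_G(u)$ is a direct factor of $P_x$.
\end{lemma}

\begin{proof}
We may assume $P_0\ne P_x$. Then $u\ne1$ and $\ell\mid p-1$, so $p\ge7$ is a good prime and $F$ is a Frobenius map. We use a rational cocharacter $\lambda$ associated with $u$; see \cite[\S\S5.9--5.10]{Ja}, and \cite[\S\S3--4]{Ta} for rationality and the passage from the Lie algebra to the group. It defines an $F$-stable parabolic subgroup $\mathbf P$, with unipotent radical filtered by weights as $\bU_1\ge\bU_2\ge\bU_3\ge\cdots$, such that:
\begin{itemize}
\item $\lambda(a)$ is central in $\mathbf P/\bU_1$ and acts on the vector group $\bU_2/\bU_3$ as $a^2$;
\item $u\in\bU_2$, and $u\bU_3$ is a single $\bU_1$-conjugacy class;
\item $Z_\bG(u)\le\mathbf P$, and $Z_{\bU_1}(u)$ is connected.
\end{itemize}
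It follows that if $a\in\bar\F_p^\times$ and $a^2$ is the reduction of an integer $j$, then some element of $\bU_1\lambda(a)$ conjugates $u$ to $u^j$. Hence $M=N_G(\gen u)$ lies in $\mathbf P$. If $a\in\F_p^\times$, the conjugating element can be taken in $G$, by Lang--Steinberg in $Z_{\bU_1}(u)$.

Let $O=M\cap\bU_1$, a normal $p$-subgroup of $M$. The action on $\gen u/\gen{u^p}$ gives a map $M/O\to\F_p^\times$. As $\ell$ is odd, the elements $\lambda(a)$ with $a\in\F_p^\times$ of $\ell$-power order give a central subgroup $B$ of $M/O$ that maps isomorphically onto the Sylow $\ell$-subgroup of $\F_p^\times$. Since $s$ has order prime to $p$, the group $N_x=N_M(\gen s)$ maps onto the normaliser of the image of $\gen s$ in $M/O$. So $P_x$ maps isomorphically onto a Sylow $\ell$-subgroup of this normaliser, which must contain $B$. Thus $P_x\cong P_0\times B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplemain}]
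By Theorem \ref{decomp} we must show, for each odd $\ell$, each $\ell'$-element $x$ and each $\theta\in\Char_\Q(G)$, that $\theta_x$ extends to an element of $\Char_\Q(P_x)\loc$.

(1) Write $x=su$, and note that $P_x\le N$. By Lemma \ref{slice}, the function $y\mapsto\theta(sy_{\{\ell,p\}})$ lies in $\Char_\Q(H)^N$. It extends to some $\theta'\in\Char_\Q(N)\loc$, trivially if $N=H$, and by Proposition \ref{ssext} and \eqref{bases} otherwise. By Lemma \ref{slice} again, $y\mapsto\theta'(uy)$ lies in $\Char_\Q(P_0)\loc$. It agrees with $\theta_x$ on $K_x$, and it extends to $P_x$ by Lemma \ref{unip}.

(2) Cyclic groups are clear. The simple groups of Lie type, other than the Tits group, are quotients of groups in (1).

If $x\in A_n$ has $n_m$ cycles of length $m$, the normaliser of $\gen x$ in the symmetric group is
$$
\prod_m(\Z/m\Z)^{n_m}\rtimes\Bigl(\prod_m\mathrm{Sym}(n_m)\times\Aut\gen x\Bigr).
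$$
The first factor is an $\ell'$-group, so $K_x$ is a direct factor of $P_x$, and $\theta_x$ extends.

For the sporadic groups and the Tits group we apply Theorem \ref{rootsofunity}, using the tables in \cite{Atlas}. The products $\ell r$, with $r\equiv1\pmod\ell$ prime, that divide an element order are $21$, $39$, $55$, $57$ and $93$. For each element $g$ of order divisible by one of these, $\Q(g)$ is $\Q$ or a quadratic field other than $\Q(\sqrt{-3})$. So $\zeta_\ell\notin\Q(g)$.
\end{proof}

\section{$\GL_n(\F_q)$, $\PGL_n(\F_q)$ and $\SL_2(\F_q)$}\label{sGL}

From now on $q$ is a power of $p$. For a subgroup $D\le\F_q^\times$, put
$$
G_D=\{g\in\GL_n(\F_q):\det g\in D\}.
$$

\begin{theorem}\label{glmain}
The exponent of $\CH(G_D)$ divides $[D\F_p^\times:D]$. In particular, $\CH(\GL_n(\F_q))$ and $\CH(\PGL_n(\F_q))$ are trivial.
\end{theorem}

We need a theorem of Zelevinsky \cite[\S12]{Ze}. Let $\F$ be a finite extension of $\F_p$. For $I\subseteq\{1,\dots,m-1\}$, define a linear character of the upper unitriangular subgroup of $\GL_m(\F)$ by
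$$
\psi_I(v)=\zeta_p^{\,\mathrm{Tr}_{\F/\F_p}(\sum_{i\in I}v_{i,i+1})}.
$$
Then every irreducible character of $\GL_m(\F)$ contains some $\psi_I$ exactly once. We call the lexicographically first such $I$ its \emph{type}. The type is preserved by field isomorphisms and by twisting with characters of the determinant. It is also preserved by $\cG$, because the Galois conjugates of $\psi_I$ are conjugate to it by diagonal matrices.

\begin{proof}[Proof of Theorem \ref{glmain}]
Let $\ell$ be any prime and $x=su$ an $\ell'$-element of $G=G_D$. As a module for $\gen s\times\gen u$,
$$
\F_q^n=\bigoplus_{\F,m}\F^{\,n(\F,m)}\otimes_{\F_p}J_m,\qquad J_m=\F_p[u]/(u-1)^m,
$$
where $\F$ runs over the simple factors of the group algebra $\F_q\gen s$. The centraliser of $x$ in $\GL_n(\F_q)$ is the semidirect product of $\tilde L=\prod\GL_{n(\F,m)}(\F)$ and a normal $p$-subgroup, which is trivial if $u=1$.

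Let $A\le\Aut\gen x$ be the group induced by the normaliser of $\gen x$ in $\GL_n(\F_q)$. It acts by ring automorphisms on $\F_q\gen s$ and on each $J_m$, and preserves the numbers $n(\F,m)$. Acting coordinatewise lifts $A$ to a subgroup of that normaliser. This subgroup acts on $\tilde L$ by permuting the factors through field isomorphisms. Moreover $\det A\subseteq\F_p^\times$, since $A$ permutes the primitive idempotents of $\bar\F_p\gen s$ and $J_m$ is defined over $\F_p$.

Put $N=(\tilde L\rtimes A)\cap G$ and $L=\tilde L\cap G$. The index of $N$ in $N_x$ is prime to $\ell$, so we may take $P_x\le N$, and then $K_x\le L$. For $\theta\in\Char_\Q(G)$, Lemma \ref{slice} extends $\theta_x$ to an element of $\Char_\Q(L)^N$. By Theorem \ref{decomp} and \eqref{bases}, it suffices to show that $m_N(\chi)$ divides $[D\F_p^\times:D]$ for every $\chi\in\Irr(L)$.

Choose $\tilde\chi\in\Irr(\tilde L)$ above $\chi$. Let $U\le L$ be the product of the unitriangular groups, and $\psi$ the product of the characters $\psi_I$ given by the types of the factors of $\tilde\chi$. As $\tilde\chi$ is unique up to characters of $\tilde L/L$, the character $\psi$ depends only on the orbit of $\chi$ under $\tilde L\times\cG$, and does so $A$-equivariantly. Conjugating $\chi$ by $\tilde L$ does not change $m_N(\chi)$, so we may assume that $\chi$ contains $\psi$, necessarily once.

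For $\sigma=\sigma_j\in\cG$, let $h_\sigma\in\tilde L$ be $\mathrm{diag}(\dots,j^2,j,1)$ in each factor. It commutes with $A$, and $(h_\sigma,\sigma)$ fixes $\psi$. Let $X$ be the stabiliser of $\chi$ in $N\times\cG$. Write its elements as $(ga,\sigma)$ with $g\in\tilde L$ and $a\in A$. By the previous paragraph, each such $a$ fixes $\psi$. Let $X_0$ be the kernel of the homomorphism
$$
X\longrightarrow D\F_p^\times/D,\qquad (ga,\sigma)\longmapsto\det(h_\sigma a).
$$
For $(ga,\sigma)\in X_0$ we have $g\in Lh_\sigma$. So the elements of $X_0$ of the form $(h_\sigma a,\sigma)$ make up a complement to $L$, which fixes $\psi$. For $y$ in this complement, $T_y$ preserves the line $Ev$ on which $U$ acts through $\psi$. Normalising by $T_yv=v$ makes $y\mapsto T_y$ multiplicative. Thus $c_\chi$ is trivial on $X_0/L$, and Lemma \ref{descent} completes the proof.
\end{proof}

\begin{example}\label{sl2}
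Let $G=\SL_2(\F_q)$. If $q$ is even, then $\CH(G)=1$ by Theorem \ref{glmain}. If $q$ is odd, let $t$ be the number of odd positive integers dividing $q-1$ or $q+1$, and let $b=(p-1)_2$. Then
$$
\CH(G)\cong(\Z/2\Z)^t\times\begin{cases}(\Z/b\Z)^2&\text{if $q$ is a square},\\ \Z/\frac b2\Z&\text{otherwise},\end{cases}
\qquad\CC(G)=2\,\CH(G).
$$
Indeed, only $\ell=2$ matters, by Theorem \ref{simplemain}. Each $P_x$ is cyclic or generalised quaternion. The faithful $\xi\in\Irr(K_x)$ form one Galois orbit, whose sum is supported on $\pm1$ and so lies in $S_x$. All other $\xi$ have $m_{P_x}(\xi)=1$. For the $t$ classes of semisimple $\gen x$, the faithful $\xi$ have $m_{P_x}(\xi)=2$. For unipotent $x\ne1$, we have $K_x=\{\pm1\}$, $P_x$ is cyclic, and $m_{P_x}(\xi)=|P_x|/2$. There are two such classes with $|P_x|=2b$ if $q$ is a square, and one with $|P_x|=b$ otherwise. This gives $\CH(G)$, and recovers $\CH(\PSL_2(\F_q))=1$.

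The Schur indices of $G$ are at most $2$ \cite{Tu}, so $2\,\CH(G)\subseteq\CC(G)$. Conversely, let $\rho$ be a rational representation, $\xi$ faithful, and $\CH_x(G)\ne1$. Either $x=1$ and $\xi$ is symplectic, or the cyclic group $\gen xK_x$ is inverted by an element with square $-1$. In both cases each irreducible character of $\gen xK_x$ above $\xi$ has even multiplicity in $\rho$. So $\gen{\rho_x,\xi}$ is even.
\end{example}

\section{$\SL_n(\F_q)$ and $\PSL_n(\F_q)$}\label{sPSL}

\begin{theorem}\label{slmain}
Let $n\ge3$ and $G=\SL_n(\F_q)/Z$ with $Z$ central. Then $\CC(G)$ and $\CH(G)$ have the exponent $e$ given by \eqref{eqe}.
\end{theorem}

We already have the upper bound. The group $\CH(G)$ is a $2$-group by Theorem \ref{simplemain}(1), and is killed by $p-1$ by Theorem \ref{glmain} with $D=1$. If $n/|Z|$ is odd, let $S$ be the Sylow $2$-subgroup of the scalars and $D=S^n$. Then $|D|=(q-1)_2/n_2$ and $G\cong G_D/SZ$, so $\CH(G)$ is killed by $[D\F_p^\times:D]_2=e$.

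It remains to find an element of order divisible by $e$ in $\CC(G)$. We assume $e>1$, so that $p$ is odd and $n\ge4$ is even. We may pass to a quotient, so it is enough to treat $G=G_D/Z$ in the following two cases.

\smallskip
\begin{tabular}{ll}
\textbf{Case A} ($n/|Z|$ even):& $D=1$ and $Z^{n/2}=1$. Put $\varepsilon=1$.\\
\textbf{Case B} ($G=\PSL_n(\F_q)$):& $D=(\F_q^\times)^n$ and $Z=\F_q^\times$. Put $\varepsilon=1-n/2$.
\end{tabular}
\smallskip

\noindent
In both cases $e=(p-1)_2/|D|_2$.

If $n=4$ and $q=p\equiv3\pmod4$, then $e=2$, and $\CC(\PSL_4(\F_p))$ has even order by \cite[Theorem 6.1]{BD}, because the Schur indices of this group are trivial \cite[Lemma 5.6(1)]{Tu}. We exclude this case. Put $\F=\F_{q^{n-2}}$. By Zsigmondy's theorem \cite{Zs}, there is a prime $r$ modulo which $p$ has order $[\F:\F_p]$. In particular $r\equiv1\pmod{n-2}$. If $n\equiv2$ and $q\equiv1\pmod4$, let $r'$ be an odd prime factor of $q+1$. Otherwise put $r'=1$.

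Choose $s\in\F^\times$ of order divisible by $rr'$ and prime to $q-1$, and let
$$
x=\Bigl(\begin{pmatrix}1&1\\0&1\end{pmatrix},\,s\Bigr)\quad\text{act on}\quad\F_q^n=\F_q^2\oplus\F.
$$
It has odd order and determinant $1$. For $q=p$ and $s$ of order $r$, this is the element used in \cite[\S6]{BD}. We apply \S\ref{sSum} with $\ell=2$ to its image in $G$.

The only non-trivial Jordan block of $x$ has eigenvalue $1$, so a matrix that normalises $\gen x$ modulo scalars normalises $\gen x$. Such matrices have the form
$$
g=\Bigl(\begin{pmatrix}ac&*\\0&c\end{pmatrix},\,yF^j\Bigr),\qquad a\in\F_p^\times,\quad c\in\F_q^\times,\quad y\in\F^\times,
$$
where $F$ is now the $q$-th power map of $\F$. It permutes a normal basis in an $(n-2)$-cycle, so $\det F=-1$. Define
$$
\phi=c^{\varepsilon}\,\mathrm N_{\F/\F_{q^2}}(y)\in\F_{q^2}^\times.
$$
The choice of $\varepsilon$ ensures that $\phi=1$ on $Z$, and that $\det g\equiv(-1)^ja\phi^{q+1}$ modulo $D$. So $g\mapsto(a,\phi F^j)$ is a homomorphism from $N_x$ onto
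$$
\bigl\{(a,\phi F^j)\in\F_p^\times\times(\F_{q^2}^\times\rtimes\gen F):(-1)^ja\phi^{q+1}\in D\bigr\},
$$
where $F$ still has order $n-2$. Let $\bar P$ be the Sylow $2$-subgroup in which $a$, $\phi$ and $F^j$ all have $2$-power order, and choose $P_x$ mapping onto it. Then $K_x$ is the preimage in $P_x$ of the subgroup $\bar K$ defined by $a=1$ and $F^j=1$. This subgroup is cyclic of order $(q+1)_2|D|_2$. Let $\xi$ be a faithful linear character of $\bar K$, viewed also on $K_x$, and put $f=\tr\xi$. As $N_x$ acts on $\bar K$ by automorphisms, $f\in S_x$.

Let $a_0$ generate the Sylow $2$-subgroup of $\F_p^\times$. Choose a $2$-element $\phi_0$ with $\phi_0^{q+1}=a_0^{-1}$, and put $t_0=(a_0,\phi_0)\in\bar P$.

\begin{lemma}\label{order}
The order of $f$ in $\CH_x(G)$ is divisible by $e$.
\end{lemma}

\begin{proof}
The order is $m_{P_x}(\xi)$. This equals $m_{\bar P}(\xi)$, as one sees by taking invariants under the kernel of $P_x\to\bar P$. The element $t_0$ has order $(q+1)_2(p-1)_2=e|\bar K|$, and the involution in $\gen{t_0}$ is $(1,-1)\in\bar K$. So a linear character of the abelian group $\gen{t_0}\bar K$ that extends $\xi$ is faithful on $\gen{t_0}$. The number of its conjugates over $\Q(\xi)$ is therefore divisible by $e$. They all extend $\xi$, and have equal multiplicities in any rational representation.
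\end{proof}

Let $\bar C$ be the quotient of $\gen x$ of order $prr'$. Then $\bar Q=\bar C\rtimes\bar P$ is a quotient of $\gen x\rtimes P_x$, in which $\bar C\times\bar K$ is cyclic, normal and self-centralising. Let $\lambda$ be a faithful linear character of this subgroup, and let $\tau=\Ind^{\bar Q}\lambda$, which is irreducible.

\begin{lemma}\label{schur}
The character $\tau$ has Schur index $1$.
\end{lemma}

\begin{proof}
Conjugation identifies $\Gamma=\bar P/\bar K$ with $\Gal(\Q(\lambda)/\Q(\tau))$. We write its elements as $(a,F^j)$. Such an element raises $\zeta_p$ to the power $a$, and raises $\zeta_{rr'}$ and the values of $\xi$ to the power $q^j$. The simple component of $\Q\bar Q$ belonging to $\tau$ is the crossed product of $\Q(\lambda)$ by $\Gamma$ whose cocycle is the image under $\xi$ of that of the extension $\bar P$. By the Albert--Brauer--Hasse--Noether theorem it suffices to show that it splits at each place $v$ of $\Q(\tau)$. It does so if the map from the absolute Galois group at $v$ to $\Gamma$ lifts to $\bar P$.

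A lift exists if $v$ is unramified in $\Q(\lambda)$. As $\Gamma$ acts faithfully on $\Q(\zeta_{pr})$, this leaves the places above $p$, $r$ and $\infty$. The finite ones are at most tamely ramified. At such a place, with residue field of size $\nu$, we need lifts $t,w\in\bar P$ of a generator of inertia and of a Frobenius element such that $wtw^{-1}=t^\nu$.

\emph{Above $p$.} Inertia fixes $\zeta_r$, so it is generated by the image of $t=t_0$. Let $w$ lift a Frobenius element $(a,F^j)$. Then $q^j\equiv\nu\pmod r$. Both sides are powers of $p$, so by the choice of $r$ they define the same automorphism of $\F$. Hence $wtw^{-1}=(a_0,\phi_0^{q^j})=t^\nu$.

\emph{Above $r$.} Inertia is generated by some $(1,F^j)$. If $j$ is even, then $t=(1,F^j)$ is a central element of $\bar P$. Its order divides $n-2$, and hence $\nu-1$, so any $w$ works.

Suppose $j$ is odd. Since $F^j$ acts trivially on $\bar K$, we have $q\equiv1\pmod4$. Since it fixes $\zeta_{r'}$, we have $r'=1$, so $4\mid n$ and $F^j$ has order $2$. Take $t=(1,iF^j)$ with $i\in\F_q$ and $i^2=-1$. Then $t\in\bar P$ and $t^2=(1,-1)$. Modulo inertia, Frobenius is $(a,1)$ with $a\equiv\nu\pmod p$. Lift it to $w=(a,\phi)$ with $\phi^{q+1}=a^{-1}$. Then $wtw^{-1}=\phi^{1-q}t$, while $t^\nu=(-1)^{(\nu-1)/2}t$. As $\phi$ is a $2$-element, $\phi^{1-q}=\pm1$. Raising it to the odd power $(q+1)/2$ shows that it equals $a^{(q-1)/2}$, which is the Jacobi symbol $(\frac\nu q)$. By quadratic reciprocity, and because $q^j\equiv-1\pmod r$,
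$$
\Bigl(\frac rq\Bigr)=\Bigl(\frac qr\Bigr)=\Bigl(\frac{-1}r\Bigr).
$$
Since $\nu$ is a power of $r$, we get $\phi^{1-q}=(-1)^{(\nu-1)/2}$, as needed.

\emph{Above $\infty$.} If $\Gamma$ contains complex conjugation, this element is $(-1,F^j)$ with $j=(n-2)/2$. If $j$ were even, it would fix $\zeta_{r'}\notin\mathbb R$ when $q\equiv1\pmod4$, and $\zeta_4\in\xi(\bar K)$ when $q\equiv3\pmod4$. So $j$ is odd, and taking $\phi=1$ lifts it to an involution in $\bar P$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{slmain}]
By Lemma \ref{schur}, $\rho=\tr\tau$ is the character of a rational representation of $\gen x\rtimes P_x$. It restricts to $\tr\lambda$ on $\bar C\times\bar K$, and $|\bar C|$ is square-free, so $\rho_x=\pm f$. By Proposition \ref{glue}(3), $f^G$ defines an element of $\CC(G)$. Its order is divisible by $e$, by Theorem \ref{decomp} and Lemma \ref{order}.
\end{proof}

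\begin{corollary}\label{embed}
Every finite abelian $2$-group embeds in $\CC(\PSL_n(\F_p))$ for some $n$ and $p$.
\end{corollary}

\begin{proof}
It suffices to embed $(\Z/2^a\Z)^b$ with $a\ge2$ and $b\ge1$. Choose a prime $p\equiv1\pmod{2^a}$, and $n$ with $2^a\mid n$ and $3^b\mid n-2$. Then $2^a\mid e$. By Zsigmondy's theorem, for $1\le i\le b$ there is a prime $r_i$ modulo which $p$ has order $3^i$. Taking $s$ of order $rr_i$ in the construction above gives $b$ elements of $\CC(G)$ of order $e$. They lie in distinct summands $\CH_x(G)$, so they generate $(\Z/e\Z)^b$.
\end{proof}

\end{document}
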